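\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm,algorithmic}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\pb}{\textsc{Validity}}
\newcommand{\Order}{\mathrm{O}}
\newcommand{\XML}{\mathrm{XML}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\even}{\mathrm{even}}
\newcommand{\eps}{\varepsilon}

\title{Optimal Validation of XML Documents\\ in the Streaming Model with External Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the number of passes needed to validate an XML document of size $N$ against a DTD when auxiliary read/write streams are available. Konrad and Magniez solved this problem with $\Order(\log N)$ bidirectional passes, space $\Order(\log^2 N)$ and $3$ auxiliary streams.

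We show that documents of depth $d$ can be validated deterministically with $3\lceil\log d\rceil+2$ left-to-right passes, constant space and $2$ auxiliary streams. With space $\Order(s)$, $s\le d$, the number of passes drops to $3\lceil\log(d/s)\rceil+2$. For arbitrary regular tree languages we obtain $\Order(1+\log(N/s))$ passes with the same resources.

Both trade-offs are optimal up to a constant factor, the first one as soon as $s\ge\log N$ or $d\ge\log^2N$. This holds even against bidirectional randomized algorithms with any number of streams. Furthermore, two auxiliary streams are necessary: with only one, the space or the number of passes is polynomial in $N$.
\end{abstract}

\section{Introduction}

A streaming algorithm reads its input sequentially and keeps only a small part of it in memory. In the model with external memory~\cite{gs05,ghs09}, it may also write on auxiliary streams and read them back. Its cost is then measured by its memory space, its number of streams, and its total number of passes. Sorting is the typical example: logarithmically many passes suffice, and they are necessary when the space is small~\cite{cy91,ghs09}.

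This paper is about checking an XML document with $N$ nodes and depth $d$ against a Document Type Definition (DTD). One pass and a stack of size $\Order(d)$ are enough~\cite{sv02}. Without auxiliary streams, $p$ passes may require space $\Omega(N/p)$~\cite{gks07,km13}. The main result of Konrad and Magniez~\cite{km13} is that external memory removes this obstacle. They compute the First-Child-Next-Sibling encoding of the document by a merge sort, and then validate the encoded tree. This takes $\Order(\log N)$ bidirectional passes, space $\Order(\log^2N)$, $3$ auxiliary streams with cells of $\Order(\log N)$ bits, and $\Order(\log N)$ processing time per letter.

General-purpose results improve some of these parameters. Validity is decidable in logarithmic space~\cite{bv83}. Hence the simulation of Chen and Yap~\cite{cy91}, see also~\cite{hs08}, gives constant space and $\Order(\log N)$ head reversals, at the price of a polynomial blow-up of the streams. Fran\c{c}ois, Jain and Magniez~\cite{fjm14} sort with two unidirectional streams, $\Order(\log N)$ passes and space $\Order(\log N)$. None of these bounds goes below $\log N$ passes. On the negative side, logarithmic lower bounds on the number of passes are known for set equality, set disjointness, and XML queries that compare data values~\cite{ghs09,bjr07,bh12}. A DTD cannot express such comparisons, and we are not aware of a previous lower bound for validation with auxiliary streams.

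In Section~\ref{sec:dtd} we show that the number of passes is governed by the depth of the document rather than by its size. For every $s\le d$, validity can be checked with space $\Order(s)$ and $3\lceil\log(d/s)\rceil+2$ unidirectional passes (\textbf{Theorem~\ref{thm:dtd}}). The algorithm uses $2$ auxiliary streams of $\Order(N)$ bits and constant time per letter. For $s=1$ it is a finite-state machine, and it needs only $\Order(\log\log N)$ passes on documents of polylogarithmic depth. Grouping parentheses by nesting level is a classical idea in parallel parsing~\cite{ds83}. We apply it to pairs of adjacent tags, in the form of a radix sort whose keys are never stored. Each round produces a forest of half the depth, from which the next bit of the key can be read off.

In Section~\ref{sec:regular} we turn to arbitrary regular tree languages, which include extended DTDs. Validity is then no longer a local property. We still obtain $\Order(1+\log(N/s))$ unidirectional passes with space $\Order(s)$ and $2$ auxiliary streams of $\Order(N)$ bits (\textbf{Theorem~\ref{thm:regular}}). The algorithm also checks well-formedness. It merges blocks that have been reduced to their unmatched tags, as parallel algorithms for parenthesis matching do~\cite{bov85}. Our contribution is to carry out a whole round of merges with two streams and no counter.

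In Section~\ref{sec:lower} we prove matching lower bounds. For one fixed DTD, every randomized $p$-pass algorithm with space $s$ satisfies $d\le 2^{\Order(p)}(s+\log N)$, whatever its number of streams (\textbf{Theorem~\ref{thm:lower}}). With a single auxiliary stream it satisfies $p^7(s+\log N)=\Omega(d)$ (\textbf{Theorem~\ref{thm:one}}). We use the disjointness gadget of~\cite{km13}, the monotone subsequence method of~\cite{gs05,ghs09}, and the idea of Beame and Huynh~\cite{bh12} of hiding a communication problem in two blocks that the algorithm never brings together. The additional ingredients are a hard instance whose blocks are properly nested, and a count that loses only a factor $2$ per sweep of a head, independently of the number of streams. Our main result, \textbf{Corollary~\ref{cor:main}}, combines the upper and lower bounds.

We leave open whether $N$ can be replaced by $d$ in Theorem~\ref{thm:regular}. We also do not claim that the exponent $7$ is tight.

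\section{Preliminaries}

Logarithms are to base $2$, and $\log^+x=\max(0,\log x)$. The alphabet $\Sigma$ and the schema are fixed, and hidden constants may depend on them.

\subsection{Streaming model}

Our algorithms work in the model of~\cite{km13}. There is a read-only input stream, and there are auxiliary streams that are initially blank. A pass on an auxiliary stream is either a read pass or a write pass. A write pass may skip cells, which then keep their content. As usual, the heads are independent: a pass on one stream may remain open while another stream is restarted.

The number of passes is the total over all streams. An algorithm is \emph{unidirectional} if all its passes go from left to right. \emph{Space} is internal memory, counted in bits. The \emph{processing time per letter} is the time between two stream operations, where counter and stack operations have unit cost. The model allows $\Order(\log N)$ bits per cell, but our algorithms use only $\Order(1)$. The data on a stream is always followed by an end marker.

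\subsection{XML documents}

A document is an ordered unranked tree $t$ with $N$ nodes labeled in $\Sigma$. Its \emph{depth} $d$ is the largest number of nodes on a path from the root to a leaf. If the root has label $a$ and subtrees $t_1,\dots,t_k$, then
\[
\XML(t)=a\,\XML(t_1)\cdots\XML(t_k)\,\cl a ,
\]
where $a$ is an \emph{opening tag} and $\cl a$ a \emph{closing tag}. A DTD $D$ assigns a regular language $D(a)\subseteq\Sigma^*$ to every label $a$. A node with label $a$ is \emph{valid} if the labels of its children form a word of $D(a)$.

\begin{definition}[\pb]
For a fixed DTD $D$, the problem $\pb$ is to decide, given $X=\XML(t)$ on the input stream, whether every node of $t$ is valid.
\end{definition}

As in~\cite{km13}, the input is promised to be well-formed. The promise is not needed in Section~\ref{sec:regular}.

\section{Validity of general trees}\label{sec:dtd}

\subsection{Preparation}

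To validate a node we need its label and the labels of its children. We first rewrite the document so that every node owns a private copy of this information.

A \emph{gap} is a pair of tags. It is \emph{initial} if its first tag is opening, and \emph{final} if its second tag is closing. The \emph{record} of a node with label $a$ and children labeled $b_1,\dots,b_k$ is the word of gaps
\[
(a,b_1)(\cl{b_1},b_2)\cdots(\cl{b_{k-1}},b_k)(\cl{b_k},\cl a),
\]
or the single gap $(a,\cl a)$ if $k=0$. In a record, exactly the first gap is initial and exactly the last gap is final. The record is \emph{valid} if $b_1\cdots b_k\in D(a)$. A finite automaton $A_D$ checks this. It takes $a$ from the initial gap, and runs an automaton for $D(a)$ on the second tags of the non-final gaps.

\begin{definition}[Forest word]
A \emph{forest word} is a concatenation of zero or more tree words. A \emph{tree word} has the form $g_0F_1g_1\cdots F_kg_k$, where $g_0\cdots g_k$ is a record, $k\ge0$, and $F_1,\dots,F_k$ are forest words. Its records are $g_0\cdots g_k$ and the records of the $F_i$. The gaps $g_i$ have \emph{level} $1$, and the level of a gap of $F_i$ is one more than its level within $F_i$. The \emph{depth} of a forest word is its largest level.
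\end{definition}

By induction, the level of a gap is the number of initial gaps up to and including it, minus the number of final gaps strictly before it. Hence the word determines its levels and its records. Moreover, one bit of memory suffices to follow the parity of the level during a pass.

\begin{fact}\label{fact:gaps}
For $X=\XML(t)$, let $G(t)=(X[1],X[2])(X[2],X[3])\cdots(X[2N-1],X[2N])$. Then $G(t)$ is a tree word of depth $d$, and its records are the records of the nodes of $t$.
\end{fact}

\begin{proof}
For a leaf, $G(t)=(a,\cl a)$. If the root has label $a$ and subtrees $t_1,\dots,t_k$ with root labels $b_1,\dots,b_k$, then $G(t)=(a,b_1)\,G(t_1)\,(\cl{b_1},b_2)\cdots G(t_k)\,(\cl{b_k},\cl a)$. The claim follows by induction.
\end{proof}

\subsection{Halving the depth}

It remains to check that all records of a forest word are valid. This property does not depend on how the records are nested, so we are free to change the nesting. For a forest word $W$, let $\odd(W)$ and $\even(W)$ be its subsequences of gaps of odd and of even level.

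\begin{lemma}\label{lem:halve}
If $W$ is a forest word of depth $h$, then $\odd(W)\,\even(W)$ is a forest word of depth $\lceil h/2\rceil$ with the same records.
\end{lemma}

\begin{proof}
We show by induction that $\odd(W)$ and $\even(W)$ are forest words. We also show that a record of level $2j-1$ in $W$ becomes a record of level $j$ in $\odd(W)$, and that a record of level $2j$ becomes a record of level $j$ in $\even(W)$.

Both operations commute with the concatenation of forest words, so consider a tree word $T=g_0F_1g_1\cdots F_kg_k$. Then
\[
\odd(T)=g_0\,\even(F_1)\,g_1\cdots\even(F_k)\,g_k,\qquad
\even(T)=\odd(F_1)\cdots\odd(F_k).
\]
By the induction hypothesis, the first word is a tree word, the second is a forest word, and the levels are as claimed.
\end{proof}

Shallow forest words are handled by a procedure $\mathrm{check}_s$, which keeps a stack of at most $s$ states of $A_D$. On an initial gap it first pushes the initial state. Every gap is fed to the topmost state. After a final gap, the procedure notes whether this state is accepting and pops it. The height of the stack is the level of the current gap. Therefore $\mathrm{check}_s$ \emph{overflows} if and only if the depth exceeds $s$, and otherwise it decides whether all records are valid.

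\begin{algorithm}[H]\small
\caption{Validity with two auxiliary streams}\label{algo:dtd}
\begin{algorithmic}[1]
\STATE read the input and write $W=G(t)$ on stream 1, feeding it to $\mathrm{check}_s$
\WHILE{the last run of $\mathrm{check}_s$ overflowed}
\STATE start a write pass on stream 2, and feed all gaps written to a new run of $\mathrm{check}_s$
\STATE read the word $W$ on stream 1, and copy its gaps of odd level
\STATE read $W$ again, and copy its gaps of even level
\STATE exchange the names of the two streams
\ENDWHILE
\STATE return the answer of the last run of $\mathrm{check}_s$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:dtd}
For every DTD and every integer $s\ge1$, Algorithm~\ref{algo:dtd} is a unidirectional deterministic streaming algorithm for $\pb$ with space $\Order(s)$, $\Order(1)$ processing time per letter, and $2$ auxiliary streams of $2N$ cells of constant size. On a document of depth $d$ it performs $3\lceil\log^+(d/s)\rceil+2$ passes, only one of them on the input. It needs to know neither $N$ nor $d$.
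\end{theorem}

\begin{proof}
By Fact~\ref{fact:gaps} and Lemma~\ref{lem:halve}, after $j$ iterations stream 1 holds a forest word of depth $\lceil d/2^j\rceil$ whose records are those of the nodes of $t$. The loop stops at the first $j$ with $\lceil d/2^j\rceil\le s$, that is, at $j=\lceil\log^+(d/s)\rceil$. The answer of $\mathrm{check}_s$ is then correct.

Line~1 takes two passes and each iteration takes three. A stream holds $2N-1$ gaps and an end marker. Apart from the stack, the memory holds one tag and a constant number of bits, and each letter causes a constant number of operations.
\end{proof}

\section{Validity against regular tree languages}\label{sec:regular}

\subsection{Preparation}

A word of tags is \emph{balanced} if it is well-parenthesized when labels are ignored. A deterministic \emph{visibly pushdown automaton} has a finite state set $Q$. On an opening tag it pushes one symbol and changes state, depending on the tag and its state. On a closing tag it pops one symbol and changes state, depending on the tag, the symbol and its state. It accepts a balanced word if it ends in an accepting state. For every regular language $\mathcal L$ of unranked trees, such an automaton accepts exactly $\{\XML(t):t\in\mathcal L\}$~\cite{am04,kmv07}.

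Fix this automaton. A balanced word $u$ induces a map $[u]:Q\to Q$. We compose maps from left to right, so that $[uv]=[u][v]$, and write $1$ for the identity. The map $[a\,u\,\cl b]$ depends only on $a$, $[u]$ and $b$, and we denote it by $\langle a,[u],b\rangle$.

Every word $w$ of tags factorizes uniquely as
\[
w=u_1\cl{b_1}\cdots u_k\cl{b_k}\;z\;a_lv_l\cdots a_1v_1,
\]
where the $\cl{b_i}$ and $a_i$ are its unmatched tags, and the words $u_i,z,v_i$ are balanced. The \emph{summary} of $w$ consists of the two lists
\[
C(w)=([u_1],b_1)\cdots([u_k],b_k)\,([z],\dashv),\qquad
O(w)=(a_1,[v_1])\cdots(a_l,[v_l]),
\]
where $\dashv$ is a new symbol. Their entries come from a finite set. Note that $O(w)$ starts with the innermost opening tag. Thus, when two words are concatenated, the tags that cancel appear in the same order in both lists.

\begin{fact}\label{fact:merge}
Let $w,w'$ have summaries $(C,O)$ and $(C',O')$, with primed notation for the factors of $w'$. Let $h=\min(l,k')$, $g_0=1$, and $g_i=\langle a_i,[v_i]\,g_{i-1}\,[u'_i],b'_i\rangle$ for $1\le i\le h$.
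\begin{enumerate}
\item If $l\le k'$, let $C'[h+1]=(\mu,\beta)$. Then $O(ww')=O'$, and $C(ww')$ consists of the first $k$ entries of $C$, the entry $([z]\,g_h\,\mu,\beta)$, and the entries of $C'$ after position $h+1$.
\item If $l>k'$, then $C(ww')=C$, and $O(ww')$ consists of $O'$, the entry $(a_{h+1},[v_{h+1}]\,g_h\,[z'])$, and the entries of $O$ after position $h+1$.
\end{enumerate}
\end{fact}

\begin{proof}
In $ww'$, the tag $a_i$ matches $\cl{b'_i}$ for $i\le h$, and the other unmatched tags of $w$ and $w'$ remain unmatched. By induction, $g_i$ is the map of the balanced word $a_iv_i\cdots a_1v_1u'_1\cl{b'_1}\cdots u'_i\cl{b'_i}$. For $i=h$, this word joins the two balanced words next to it, which gives the modified entry in each case.
\end{proof}

\subsection{Merging summaries with two streams}

To merge two summaries we have to read $O$ and $C'$ side by side. A third stream would make this easy. With two streams we interleave the lists instead. We pad all lists to the same length, so that they can serve as rulers in place of counters.

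A \emph{field} of size $B$ is a sequence of $B$ cells, the last of which is marked. For two fields of size $B$, let $F\otimes F'=F[1]F'[1]\cdots F[B]F'[B]$.

\begin{lemma}\label{lem:shuffle}
Fix indices $i_1,i'_1,\dots,i_8,i'_8\in\{1,2,3,4\}$. Suppose that a stream holds a sequence of groups $F_1F_2F_3F_4$ of fields, all of the same unknown size $B$. With $\Order(1)$ space and $\Order(1)$ unidirectional passes, one can write on a second stream the corresponding sequence of groups $(F_{i_1}\otimes F_{i'_1})\cdots(F_{i_8}\otimes F_{i'_8})$.
\end{lemma}

\begin{proof}
Number groups and cells from $0$. For $1\le j\le8$ and $e\in\{0,1\}$, let $i=i_j$ if $e=0$ and $i=i'_j$ if $e=1$. Cell $c$ of the field $F_i$ in group $\gamma$ has to be copied to position
\[
16B\gamma+2B(j-1)+2c+e .
\]
We use one write pass for each of the $16$ pairs $(j,e)$.

We first skip $e$ cells. Then we read the first field of the source, skipping $2(j-1)$ cells for each cell read. The write head is now at position $2B(j-1)+e$, and we restart the source. For each cell of a field $F_i$, we copy it and advance by $2$ in total. For each cell of the field immediately after an $F_i$, we advance by $14$ without writing. On all other fields the write head waits. It therefore advances by $16B$ between the beginnings of two consecutive fields $F_i$, as required. The marks allow us to count the fields modulo $4$.

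A last write pass skips $4$ cells for each source cell, and then writes the end marker.
\end{proof}

A summary is \emph{stored with size $B$} as two fields of size $B$, holding $C$ and $O$, each followed by blanks. This is possible whenever $|w|<B$.

\begin{lemma}\label{lem:round}
Suppose that stream 1 holds the summaries of words $w_1,\dots,w_{2n}$ of length less than $B$, stored with size $B$. With one further stream, $\Order(1)$ space and $\Order(1)$ unidirectional passes, one can replace them by the summaries of $w_1w_2,\dots,w_{2n-1}w_{2n}$, stored with size $2B$. If desired, a summary of the empty word can be appended.
\end{lemma}

\begin{proof}
We write $C,O,C',O'$ also for the four padded fields of a group. Using Lemma~\ref{lem:shuffle}, we write for each group on stream 2
\[
\underbrace{(C\otimes C)(O\otimes C')}_{P}\;
\underbrace{(C\otimes C)(O\otimes C')}_{P}\;
\underbrace{(O'\otimes O')(O\otimes C')}_{R}\;
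\underbrace{(O'\otimes O')(O\otimes C')}_{R}.
\]
We read this stream two cells at a time, so that $P$ and $R$ consist of $2B$ pairs each.

By Fact~\ref{fact:merge}, a finite-state transducer computes $C(ww')$ from $P$, and outputs at most one entry per pair. It copies the first $k$ entries of $C$ and remembers $[z]$. On the first $h$ pairs of $O\otimes C'$ it updates $g_i$. Pair $h+1$ is the first one in which the entry of $O$ is blank or the entry of $C'$ contains $\dashv$. If the entry of $O$ is blank, we are in Case~1: the transducer outputs the modified entry and copies the remaining entries of $C'$. Otherwise it outputs $([z],\dashv)$ and nothing more.

Similarly, a transducer computes $O(ww')$ from $R$. It copies the entries of $O'$ and computes $g_h$. In Case~2 it then outputs the modified entry and the remaining entries of $O$.

We run the first transducer on the first copy of $P$ and write its output on stream 1. We run it again on the second copy, and now write one blank for each pair on which it outputs nothing. Together this gives $C(ww')$ padded to exactly $2B$ cells. Delaying the output by one cell allows us to mark the last one. The two copies of $R$ are treated in the same way.

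To append the summary of the empty word, keep the write pass open and process the first group of stream 2 once more. Keep the marks of the output, but replace its first entry by $(1,\dashv)$ and all other entries by blanks.
\end{proof}

\begin{theorem}\label{thm:regular}
Let $\mathcal L$ be a regular tree language, and let $1\le s\le N$. There is a unidirectional deterministic streaming algorithm that decides whether a word of $2N$ tags equals $\XML(t)$ for some $t\in\mathcal L$. It uses $\Order(1+\log(N/s))$ passes, space $\Order(s)$, $\Order(1)$ processing time per letter, and $2$ auxiliary streams of $\Order(N)$ cells of constant size.
\end{theorem}

\begin{proof}
Cut the input into $n=\lceil2N/s\rceil$ factors of length at most $s$. In one pass, compute the summary of each factor in memory using a stack, and store it with size $s+1$ on stream 1. If $n$ is odd, append a summary of the empty word.

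Then apply Lemma~\ref{lem:round} until one summary is left. Whenever a round writes an odd number of summaries larger than $1$, it appends a summary of the empty word. The last summary is that of the input. Accept if and only if $O$ is empty and $C$ is a single entry $(\mu,\dashv)$, where $\mu$ maps the initial state to an accepting state.

After $i$ rounds there are at most $\lceil n/2^i\rceil+1$ summaries, stored with size $2^i(s+1)$, and there are $\lceil\log n\rceil$ rounds. Hence the streams have length $\Order(ns)=\Order(N)$. Each round takes $\Order(1)$ passes, and every letter is processed in constant time.
\end{proof}

\section{Lower bounds for validity}\label{sec:lower}

\subsection{Preparation}

We prove the lower bounds in a stronger model, essentially that of~\cite{ghs09}. The algorithm may depend arbitrarily on $N$ and $d$. It has $\kappa$ streams, including the input, with cells of $\Order(\log N)$ bits, and it has at most $2^s$ memory states. In one \emph{step} it reads the $\kappa$ scanned cells and makes a random choice. It then changes its state, overwrites the scanned cells of the writable streams, and moves each head by at most one cell. As in~\cite{ghs09}, every possible run is finite. The error probability is at most $1/3$.

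The steps of a run are divided into \emph{sweeps}, separately for each stream. A sweep ends with each step in which the head moves opposite to its previous direction, which is initially to the right. Thus the scanned position is monotone during a sweep. Let $q$ bound the total number of sweeps, so that $\kappa\le q$. A pass consists of positioning the head and traversing the stream. Counting at least one pass per stream, a $p$-pass algorithm therefore has $q\le2p$.

We set $S=s+\log N$. The following bound is due to Grohe and Schweikardt~\cite{gs05} in their model. Appendix~\ref{app:length} contains a proof for ours.

\begin{fact}\label{fact:length}
Every head position can be written with $\Order(q\kappa S)$ bits.
\end{fact}

We also use the lower bound for Set-Disjointness. Two strings $x,y\in\{0,1\}^\ell$ \emph{intersect} if $x_i=y_i=1$ for some $i$, and are \emph{disjoint} otherwise.

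\begin{fact}[\cite{ks92,raz92}]\label{fact:disj}
Every public-coin protocol that decides whether $x,y\in\{0,1\}^\ell$ intersect, with error at most $5/12$ on every input, communicates $\Omega(\ell)$ bits in the worst case.
\end{fact}

\subsection{Hard instances}

Let $D^\ast$ be the DTD
\[
D^\ast(r)=a^*,\qquad D^\ast(a)=0a0\mid0a1\mid1a0\mid\eps,\qquad D^\ast(0)=D^\ast(1)=\eps .
\]
For $x,y\in\{0,1\}^n$, the \emph{chain} of $(x,y)$ is the tree from~\cite{km13} with XML sequence
\[
(a\,x_1\cl{x_1})\cdots(a\,x_n\cl{x_n})\;a\,\cl a\;(y_n\cl{y_n}\,\cl a)\cdots(y_1\cl{y_1}\,\cl a).
\]
It has $3n+1$ nodes, and it is valid if and only if $x$ and $y$ are disjoint. A single chain is easy with auxiliary streams, since one can copy it and read the copy backwards. We therefore place many chains side by side.

Let $m,\ell\ge1$ satisfy $5m^2\ell\le d\le N$. A \emph{hard instance} is given by $m^2$ pairs $x^\alpha,y^\alpha\in\{0,1\}^\ell$, indexed by $\alpha=(i,j)\in\{1,\dots,m\}^2$. Its root has label $r$. For $i\le m$, the $i$-th subtree of the root is the chain of
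\[
\bigl(x^{(i,1)}\cdots x^{(i,m)},\;y^{(i,1)}\cdots y^{(i,m)}\bigr).
\]
So far there are $1+m(3m\ell+1)\le d$ nodes. We add leaves labeled $a$ as last children of the root until there are $N$ nodes. The depth is at most $d$, and the tree is valid if and only if all $m^2$ pairs are disjoint.

Let $I_\alpha$ and $J_\alpha$ be the intervals of input positions that encode $x^\alpha$ and $y^\alpha$. They are pairwise disjoint, and they have the following property.

\begin{fact}\label{fact:order}
Let $\alpha\ne\alpha'$. If they belong to different chains, then $I_\alpha,I_{\alpha'}$ appear in the same order as $J_\alpha,J_{\alpha'}$. If they belong to the same chain, the two orders are opposite.
\end{fact}

\subsection{Following the input through the streams}

Fix a run on a hard instance. We keep track of the input positions on which each cell depends. Information that travels through the memory is ignored here, and will be paid for later by communication.

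We define by induction on time a set $\Delta(\tau)$ for each step $\tau$, and a set $\Delta_\sigma(c)$ for each sweep $\sigma$ and each cell $c$ of its stream.
\begin{itemize}
\item If the stream is writable and $c$ was scanned before $\sigma$, then $\Delta_\sigma(c)=\Delta(\tau)$ for the last step $\tau$ before $\sigma$ that scanned $c$. Otherwise $\Delta_\sigma(c)=\{c\}$ if $c$ is a position of the input, and $\Delta_\sigma(c)=\emptyset$ if it is not.
\item $\Delta(\tau)$ is the union, over all streams, of $\Delta_\sigma(c)$, where $\sigma$ is the current sweep and $c$ is the cell scanned at step $\tau$.
\end{itemize}
A \emph{track} is a non-decreasing or non-increasing map from an interval of cells to input positions. The \emph{one-stream case} is that of a read-only input and one auxiliary stream.

\begin{lemma}\label{lem:tracks}
There are families $\mathcal F_\sigma$ of tracks such that $\Delta_\sigma(c)=\{f(c):f\in\mathcal F_\sigma,\ c\in\mathrm{dom}\,f\}$ for all $\sigma$ and $c$, and $\sum_\sigma|\mathcal F_\sigma|\le2^q$. In the one-stream case, every input sweep has one track and every auxiliary sweep has at most $q$.
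\end{lemma}

\begin{proof}
The first sweep of the input has the identity as its only track, and the first sweeps of the other streams have none. Let $\sigma'$ be the sweep that follows $\sigma$ on some stream. If this stream is read-only, take $\mathcal F_{\sigma'}=\mathcal F_\sigma$.

Otherwise, for a cell $c$ scanned during $\sigma$, let $\lambda(c)$ be the last step of $\sigma$ that scans it. The map $\lambda$ is monotone and is defined on an interval. For a sweep $\rho$ and a step $\tau$ of $\rho$, let $c_\rho(\tau)$ be the cell scanned on the stream of $\rho$. This map is also monotone on an interval. Let $\mathcal F_{\sigma'}$ consist of $\mathcal F_\sigma$ and of all maps
\[
c\mapsto f\bigl(c_\rho(\lambda(c))\bigr),
\]
where $\rho$ is a sweep of another stream that shares a step with $\sigma$, and $f\in\mathcal F_\rho$. Each such map, taken wherever it is defined, is a track. By the definition of $\Delta(\lambda(c))$, this family describes $\Delta_{\sigma'}(c)$ for the cells scanned during $\sigma$. For all other cells, $\Delta_{\sigma'}(c)=\Delta_\sigma(c)$ and the new maps are undefined.

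The sweep $\sigma$ and all these sweeps $\rho$ start before $\sigma'$. If we list the sweeps by starting time, the first sweeps contribute one track, and every later sweep at most doubles the total. This gives the bound $2^q$.

In the one-stream case, a new track arises only from an input sweep and an auxiliary sweep that share a step. The two streams cut the time into intervals, at most $q$ altogether, so there are at most $q$ such pairs of sweeps.
\end{proof}

For $f\in\mathcal F_\sigma$, the map $\hat f(\tau)=f(c_\sigma(\tau))$ is monotone and is defined on an interval of steps. We call it a \emph{timed track}. The set $\Delta(\tau)$ consists exactly of the values of the timed tracks at $\tau$. There are at most $2^q$ timed tracks, and at most $q^2$ in the one-stream case.

We say that the pair $\alpha$ \emph{meets} at step $\tau$ if $\Delta(\tau)$ intersects both $I_\alpha$ and $J_\alpha$.

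\begin{lemma}\label{lem:meet}
In every run, at most $4^qm$ of the $m^2$ pairs meet. In the one-stream case, at most $2q^2m$ of them meet.
\end{lemma}

\begin{proof}
Say that two timed tracks $(\hat f,\hat g)$ \emph{witness} $\alpha$ if $\hat f(\tau)\in I_\alpha$ and $\hat g(\tau)\in J_\alpha$ for some $\tau$. Distinct pairs are witnessed at distinct steps. If $\hat f$ and $\hat g$ are monotone in the same direction, then by Fact~\ref{fact:order} the pairs they witness lie in distinct chains. If they are monotone in opposite directions, these pairs all lie in one chain. In both cases there are at most $m$ of them. Every pair that meets is witnessed, and there are at most $4^q$ choices for $(\hat f,\hat g)$.

In the one-stream case, consider the first step at which $\alpha$ meets. The scanned input cell contributes at most one position. The scanned auxiliary cell contributes either nothing or the set $\Delta(\tau')$ of an earlier step. Neither contribution intersects both $I_\alpha$ and $J_\alpha$. Hence $\alpha$ is witnessed by the track of an input sweep and a track of an auxiliary sweep that shares a step with it. There are at most $q$ such pairs of sweeps, at most $q$ tracks in the auxiliary sweep, and two orders.
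\end{proof}

\subsection{Reduction from Set-Disjointness}

As long as a pair does not meet, two players can simulate the algorithm while each of them knows only one half of this pair.

\begin{lemma}\label{lem:simulation}
Suppose that the algorithm decides validity of the hard instances against $D^\ast$. Suppose also that each of its runs on them has at most $K$ timed tracks, and at most $m^2/12$ pairs that meet. Then $\ell=\Order\bigl((K+q)\,q\kappa^2S\bigr)$.
\end{lemma}

\begin{proof}
Let $\mu$ be any distribution on pairs $(x,y)$ of $\ell$-bit strings. We give a protocol for Set-Disjointness that communicates $\Order((K+q)q\kappa^2S)$ bits and has error at most $5/12$ under $\mu$. By Yao's minimax principle and Fact~\ref{fact:disj}, this proves the lemma. We may assume that disjoint pairs have positive probability. Let $\mu_0$ be $\mu$ conditioned on disjointness.

\emph{The protocol.} Alice holds $x$ and Bob holds $y$. With public coins they choose $\alpha$ uniformly, and they draw all other pairs independently from $\mu_0$. They set $(x^\alpha,y^\alpha)=(x,y)$. The resulting hard instance is valid if and only if $x$ and $y$ are disjoint. Alice knows it outside $J_\alpha$, and Bob knows it outside $I_\alpha$.

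The \emph{color} of a set of positions is the subset of $\{\mathsf A,\mathsf B\}$ that contains $\mathsf A$ if the set intersects $I_\alpha$, and $\mathsf B$ if it intersects $J_\alpha$. The color of a step $\tau$ is that of $\Delta(\tau)$. A \emph{stretch} is a maximal interval of steps that have the same color and lie in a single sweep of each stream.

Alice simulates the stretches of color $\emptyset$ or $\{\mathsf A\}$, and Bob those of color $\emptyset$ or $\{\mathsf B\}$. Each stretch uses its own public random string. After a stretch, a player who simulated it (Alice, if both did) sends the memory state and a description of the last step. This description consists of the scanned positions, the symbols written, and the head moves. If the next step has color $\{\mathsf A,\mathsf B\}$, the players stop and answer ``intersecting''. If the algorithm halts, they answer ``disjoint'' exactly when it accepts.

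\emph{The players can follow the protocol.} From the messages, both players know where the sweeps end, and which cells were scanned at the first and last steps of each past stretch. On each stream, the cells scanned during a stretch form the interval between these two cells. Hence both players know the color of $\Delta_\sigma(c)$ for every current sweep $\sigma$ and every cell $c$. The color of a step depends only on these colors and on the head positions. So both know the color of the next stretch, and whoever simulates it notices when it ends.

Now let $\tau$ be a step whose color does not contain $\mathsf B$, and let $c$ be a cell scanned at $\tau$, during the sweep $\sigma$. We check that Alice knows its content.
\begin{itemize}
\item Suppose that the stream is writable and that $c$ was scanned earlier in $\sigma$. By monotonicity, $c$ was scanned at step $\tau-1$. Alice either simulated this step or received its description.
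\item Otherwise $c$ has the content it had when $\sigma$ began. Since $\Delta_\sigma(c)\subseteq\Delta(\tau)$, the set $\Delta_\sigma(c)$ avoids $J_\alpha$. So this content is either an initial content outside $J_\alpha$, or it was written in a step whose color does not contain $\mathsf B$. Alice simulated that step.
\end{itemize}
The argument for Bob is symmetric. Thus the players simulate a correctly distributed run, up to the first step at which $\alpha$ meets.

\emph{Communication.} A timed track lies in $I_\alpha$ during an interval of steps, and likewise for $J_\alpha$. The color therefore changes at most $4K$ times, and there are at most $4K+q$ stretches. By Fact~\ref{fact:length}, each message has $\Order(q\kappa^2S)$ bits.

\emph{Error.} If $x$ and $y$ intersect, the protocol errs only when the algorithm does, hence with probability at most $1/3$. If $(x,y)$ is drawn from $\mu_0$, all $m^2$ pairs are independent and identically distributed. Then $\alpha$ is independent of the instance and of the complete run, so it meets with probability at most $1/12$. The error in this case is at most $1/3+1/12=5/12$.
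\end{proof}

In the next two theorems, $d\le N$, and the algorithm has to be correct only on documents with $N$ nodes and depth at most $d$.

\begin{theorem}\label{thm:lower}
Every bidirectional randomized $p$-pass streaming algorithm for $\pb$ against $D^\ast$, with bounded error, space $s$ and any number of auxiliary streams, satisfies
\[
d\le2^{\Order(p)}\,(s+\log N).
\]
\end{theorem}

\begin{proof}
Let $q=2p$, $m=12\cdot4^q$ and $\ell=\lfloor d/(5m^2)\rfloor$. If $\ell=0$, then $d<5m^2=2^{\Order(p)}$. Otherwise, by Lemma~\ref{lem:meet}, at most $4^qm=m^2/12$ pairs meet. Lemma~\ref{lem:simulation} with $K=2^q$ and $\kappa\le q$ gives $\ell=\Order(2^qq^3S)$. Hence $d\le10m^2\ell=\Order(2^{5q}q^3S)$.
\end{proof}

\begin{theorem}\label{thm:one}
Every bidirectional randomized $p$-pass streaming algorithm for $\pb$ against $D^\ast$, with bounded error, space $s$, a read-only input and one auxiliary stream, satisfies
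\[
p^7(s+\log N)=\Omega(d).
\]
\end{theorem}

\begin{proof}
Let $q=2p$, $m=24q^2$ and $\ell=\lfloor d/(5m^2)\rfloor$. If $\ell=0$, then $d=\Order(q^4)$. Otherwise, by Lemma~\ref{lem:meet}, at most $2q^2m=m^2/12$ pairs meet. Lemma~\ref{lem:simulation} with $K=q^2$ and $\kappa=2$ gives $\ell=\Order(q^3S)$. Hence $d\le10m^2\ell=\Order(q^7S)$.
\end{proof}

We can now compare the upper and lower bounds.

\begin{corollary}\label{cor:main}
Let $1\le s\le d\le N$, and allow space $\Order(s)$. For the hardest schemas, the optimal number of passes is
\begin{enumerate}
\item $\Theta(1+\log(d/s))$ for DTDs and documents of depth at most $d$, provided that $s\ge\log N$ or $d\ge\log^2N$;
\item $\Theta(1+\log(N/s))$ on arbitrary documents, both for DTDs and for regular tree languages.
\end{enumerate}
The upper bounds are achieved by unidirectional deterministic algorithms with $2$ auxiliary streams. With one auxiliary stream, the space and the number of passes on arbitrary documents cannot both be $N^{\mathrm o(1)}$.
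\end{corollary}

\begin{proof}
The upper bounds are Theorems~\ref{thm:dtd} and~\ref{thm:regular}. Theorem~\ref{thm:lower}, together with $p\ge1$, gives
\[
p=\Omega\Bigl(1+\log^+\frac{d}{s+\log N}\Bigr).
\]
If $s\ge\log N$, the fraction is at least $d/(2s)$. If $s<\log N$ and $d\ge\log^2N$, it is at least $\sqrt d/2$. This proves the first item. The second follows by taking $d=N$, since every DTD defines a regular tree language. The last claim is Theorem~\ref{thm:one} with $d=N$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{am04} R.~Alur and P.~Madhusudan. Visibly pushdown languages. In \emph{STOC}, 2004.
\bibitem{bov85} I.~Bar-On and U.~Vishkin. Optimal parallel generation of a computation tree form. \emph{ACM Trans. Program. Lang. Syst.}, 7(2), 1985.
\bibitem{bh12} P.~Beame and T.~Huynh. The value of multiple read/write streams for approximating frequency moments. \emph{ACM Trans. Comput. Theory}, 3(2), 2012.
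\bibitem{bjr07} P.~Beame, T.~S. Jayram, and A.~Rudra. Lower bounds for randomized read/write stream algorithms. In \emph{STOC}, 2007.
\bibitem{bv83} B.~von Braunm\"uhl and R.~Verbeek. Input-driven languages are recognized in $\log n$ space. In \emph{FCT}, 1983.
\bibitem{cy91} J.~Chen and C.-K. Yap. Reversal complexity. \emph{SIAM J. Comput.}, 20(4), 1991.
\bibitem{ds83} E.~Dekel and S.~Sahni. Parallel generation of postfix and tree forms. \emph{ACM Trans. Program. Lang. Syst.}, 5(3), 1983.
\bibitem{fjm14} N.~Fran\c{c}ois, R.~Jain, and F.~Magniez. Unidirectional input/output streaming complexity of reversal and sorting. In \emph{APPROX/RANDOM}, 2014. arXiv:1309.0647.
\bibitem{ghs09} M.~Grohe, A.~Hernich, and N.~Schweikardt. Lower bounds for processing data with few random accesses to external memory. \emph{J. ACM}, 56(3), 2009.
\bibitem{gks07} M.~Grohe, C.~Koch, and N.~Schweikardt. Tight lower bounds for query processing on streaming and external memory data. \emph{Theoret. Comput. Sci.}, 380, 2007.
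\bibitem{gs05} M.~Grohe and N.~Schweikardt. Lower bounds for sorting with few random accesses to external memory. In \emph{PODS}, 2005.
\bibitem{hs08} A.~Hernich and N.~Schweikardt. Reversal complexity revisited. \emph{Theoret. Comput. Sci.}, 401, 2008. arXiv:cs/0608036.
\bibitem{ks92} B.~Kalyanasundaram and G.~Schnitger. The probabilistic communication complexity of set intersection. \emph{SIAM J. Discrete Math.}, 5(4), 1992.
\bibitem{km13} C.~Konrad and F.~Magniez. Validating XML documents in the streaming model with external memory. \emph{ACM Trans. Database Syst.}, 38(4), 2013. arXiv:1012.3311.
\bibitem{kmv07} V.~Kumar, P.~Madhusudan, and M.~Viswanathan. Visibly pushdown automata for streaming XML. In \emph{WWW}, 2007.
\bibitem{raz92} A.~A. Razborov. On the distributional complexity of disjointness. \emph{Theoret. Comput. Sci.}, 106(2), 1992.
\bibitem{sv02} L.~Segoufin and V.~Vianu. Validating streaming XML documents. In \emph{PODS}, 2002.
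\end{thebibliography}

\appendix

\section{A bound on the length of the streams}\label{app:length}

\begin{proof}[Proof of Fact~\ref{fact:length}]
Let $Z$ be the number of combinations of a memory state and $\kappa$ scanned symbols, so that $\log Z=\Order(\kappa S)$. Call a cell \emph{fresh} if it is initially blank and no head has reached it yet. On each stream, the non-fresh cells form a prefix. Call a step \emph{outward} if every head that moves enters a fresh cell.

There cannot be $Z$ consecutive outward steps. Otherwise the same combination would occur at two moments with only outward steps between them. At both moments, each head that moves in between has only fresh cells to its right. The same random choices could then be repeated forever, which would give an infinite run.

Cut the run into at most $q$ periods at the ends of the sweeps. Suppose that $M$ cells are non-fresh at the beginning of a period. Except in the last step of the period, all heads move monotonically and enter each cell at most once. So the period contains at most $M+1$ steps that are not outward, and hence at most $(M+2)Z$ steps. At its end, at most $M+\kappa(M+2)Z\le4\kappa ZM$ cells are non-fresh.

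Initially $M=\Order(N+\kappa)$. All head positions are therefore at most $\Order(N+\kappa)\,(4\kappa Z)^q=2^{\Order(q\kappa S)}$.
\end{proof}

\end{document}
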